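# Greedy Dynamics in Ising Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive dynamical mean-field equations for the greedy algorithm on the Sherrington–Kirkpatrick (SK) model, which always flips the spin with the largest energy gain. The algorithm is analyzed one flip at a time, with no block approximation and no thermal noise. Until it first reaches an approximate local maximum, every limit point of its spin and field histories has a local field equal to a Gaussian process plus a memory term. Spins flip at a moving threshold fixed by a flux constraint. The equations close on the correlation and response functions as long as a positive fraction of spins has never flipped. We do not prove uniqueness for these equations. For the variant that locks each spin after its flip, we prove uniqueness and hence full convergence.

## 1 Introduction

Let $J$ be a GOE matrix of size $N$, so that $\mathbb EJ_{ij}^2=(1+\delta_{ij})/N$, and let $H(\sigma)=\frac12\sigma^\top J\sigma$ on $\{\pm1\}^N$. Parisi [Par03] compared three local searches for maxima of $H$ by simulation: the sequential, greedy and reluctant algorithms. Dandi, Gamarnik, Pernice and Zdeborová [DGPZ25] obtained exact equations for the first of these. They update blocks of $\delta N$ spins simultaneously, in an order fixed before $J$ is drawn, and send $N\to\infty$ and then $\delta\to0$.

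We extend this description to the greedy algorithm, whose order of updates is decided by $J$ through a comparison of all $N$ fields at every step. We study the algorithm itself, in the single limit $N\to\infty$. The limiting equations form a free boundary problem.

Our conclusion is weaker than that of [DGPZ25] in one respect. For the greedy algorithm we show that every limit point solves the equations, but not that there is only one solution. For its locked variant we obtain a unique limit.

### 1.1 Prior work in physics and probability

Dynamical mean-field theory (DMFT) is rigorous for Langevin dynamics [BDG06] and for first-order methods that update all coordinates together [CCM21, DGPZ26]. Grunwald [Gru96] proved large deviation results for Glauber dynamics. Recent physics derivations for Glauber-type dynamics appear in [Sza26, Kab26]. None of these works allows the fields to select the spin that is updated.

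The greedy algorithm has been studied by simulation [Par03, LK25] and by approximate Fokker–Planck equations for the local fields [Hor07, YBMW15]. A synchronous analogue was solved by DMFT in [EBKZ24]. We know of no earlier exact equations for the single-flip algorithm.

Repeatedly removing the extreme member of a family of Brownian particles leads to inverse first-passage problems [Klu23]. Our equations are a relative of these, in which the covariance of the noise is itself unknown.

### 1.2 Prior work in computer science

Greedy selection with locking underlies the heuristics of Kernighan and Lin [KL70] and of Fiduccia and Mattheyses [FM82]. Smoothed analysis [ABPW17] bounds the running time of single-flip search on complete graphs, but does not describe its trajectory.

### 1.3 The proof technique

We use Gaussian conditioning [Bol14, BM11]. As in [DGPZ25], we cut time into short windows. We do not change the algorithm inside a window, because the size of a field's movement within the window is exactly what decides which spins flip.

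Instead we show that the exact trajectory can be recovered from three sources:

- boundedly many matrix–vector products;
- a small fraction of the entries of $J$;
- a short advice string.

The entries have little effect on the fields, and a union bound removes the advice. A support argument then shows that each spin is a function of its own Gaussian field, which closes the equations.

### 1.4 Notational conventions

For vectors, $\langle u,v\rangle=\frac1N\sum_iu_iv_i$ and $\|u\|_p^p=\frac1N\sum_i|u_i|^p$. For random variables the same symbols refer to expectation. Unnormalized Euclidean and Frobenius norms are written $|\cdot|$, and $\operatorname{sym}M=(M+M^\top)/2$.

The letter $Z$ denotes a standard Gaussian variable. The letter $K$ denotes a constant that depends at most on the horizon $T$ and may change from line to line. We put $\rho(\ell)=\sqrt{\ell\log(e/\ell)}$ for $\ell\le1$, and $\rho(\ell)=1$ for $\ell>1$.

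### 1.5 Paper organization

Section 2 states the results and Section 3 collects lemmas. Sections 4–6 prove the main theorem. Section 7 treats the locked variant.

## 2 Main result

Let $J^\circ$ be $J$ with its diagonal set to zero. After $k$ steps the configuration is $\sigma^k$ and the fields are $h^k=J^\circ\sigma^k$. Flipping spin $i$ raises $H$ by exactly $2g_i^k$, where $g_i^k=-\sigma_i^kh_i^k$ is the *gain*.

**Algorithm 1 (greedy).** Let $\theta_N(k)=\max_ig_i^k$. If $\theta_N(k)>0$, flip the spin of smallest index attaining the maximum. Otherwise do nothing.

We start from the all-ones vector. Any start independent of $J$ reduces to this one under $J_{ij}\mapsto\sigma^0_i\sigma^0_jJ_{ij}$.

Put $\sigma_i(t)=\sigma_i^{\lfloor tN\rfloor}$, and let $h_i(t)$ interpolate linearly between the values $h_i(k/N)=h_i^k$. We study the empirical law
$$\mu_N=\frac1N\sum_{i=1}^N\delta_{(\sigma_i(\cdot),h_i(\cdot))}\quad\text{on }L^1_{\rm loc}[0,\infty)\times C[0,\infty).$$

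The limiting equations concern a right-continuous $\pm1$-valued path $\sigma$ with $\sigma(0)=1$, a continuous field $h$, and a deterministic threshold $\theta$. Define the correlation and response functions
$$C(s,t)=\mathbb E[\sigma(s)\sigma(t)],\qquad R(s,t)=\mathbb E[G(s)\sigma(t)].$$
The equations are
$$h=G+Y,\qquad G\text{ a continuous centered Gaussian process with covariance }C;\tag{1}$$
$$Y(t)\in\overline{\operatorname{span}}\{\sigma(s):s\le t\},\qquad \mathbb E[Y(t)\sigma(s)]=R(s,t)\ \text{ for }s\le t;\tag{2}$$
$$-\sigma(t-)h(t)\le\theta(t),\quad\text{with equality if and only if }\sigma\text{ flips at }t;\tag{3}$$
$$\mathbb E\,\#\{\text{flips in }[0,t]\}=t.\tag{4}$$

The closure in (2) is in $L^2$. Thus $C$ and $R$ determine $Y(t)$ as a linear functional of the spin's past. It is the counterpart of the memory term $\langle f^t,\sigma^{(t-1)}\rangle$ in [DGPZ25]. Equation (4) is the constraint on the free boundary $\theta$.

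### 2.1 Main theorem

Given the law of $(\sigma,h)$, define
$$\theta(t)=\operatorname{ess\,sup}\big(-\sigma(t)h(t)\big),\qquad t_*=\inf\{t:\theta(t)\le0\},$$
$$t_1=\inf\{t:\mathbb P(\text{no flip in }[0,t])=0\}.$$
If $t_*$ is finite, it is the first time at which the configuration is an approximate local maximum.

**Theorem 1.** Almost surely, $(\mu_N)$ is precompact and every limit point has the following properties. We have $t_1\ge1$, and $t_*\ge c$ for a universal $c>0$. On an extension of the probability space:

(a) For $T<\min(t_*,t_1)$, equations (1)–(4) hold on $[0,T]$. Moreover, $\sigma|_{[0,t]}$ is a function of $G|_{[0,t]}$.

(b) For every $T<t_*$, equations (1) and (4) hold on $[0,T]$. So does the inequality in (3), with equality at every flip. The variable $Y(t)$ is a function of $\sigma|_{[0,t]}$ and satisfies the identity in (2).

In particular, the free boundary problem (1)–(4) has a solution on a nontrivial interval.

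**Algorithm 2 (locked pass).** At each step, flip the spin of largest gain among those not yet flipped, whatever the sign of that gain.

This is one Fiduccia–Mattheyses pass without a balance constraint.

**Theorem 2.** For Algorithm 2 and $T<1$, the restriction of $\mu_N$ to $[0,T]$ converges almost surely to the following deterministic law. The process $G$ is centered Gaussian with covariance $1-2|t-s|$. The spin flips once, at
$$\tau=\inf\{t:-G(t)\ge b(t)\},$$
where $b$ is a lower semicontinuous barrier with $\mathbb P(\tau\le t)=t$ for $t\le T$. Such a barrier exists, and all such barriers give the same $\tau$ on $[0,T]$. Finally, $h=G+Y$ with $Y$ given by (2).

### 2.2 Energy achieved by the dynamics

**Corollary 1.** For Algorithm 1, along the subsequence defining a limit point, and for $t<t_*$,
$$\frac1NH(\sigma^{\lfloor tN\rfloor})\longrightarrow e(t)=R(t,t)=2\int_0^t\theta(s)\,ds.$$
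For Algorithm 2 and $t<1$, the same quantity converges almost surely to $-2\,\mathbb E[G(t);\tau\le t]$.

## 3 Preliminaries

**Lemma 1.** Almost surely, the following hold for all large $N$.

(a) $\max_i|J_{ii}|\le N^{-1/3}$, and the empirical law of $h^0$ tends to that of $Z$.

(b) For all $\ell\ge1/N$, every submatrix of $J$ or $J^\circ$ with at most $\ell N$ rows and at most $\ell N$ columns has operator norm at most $K\rho(\ell)$.

(c) For each rational $\varepsilon\in(0,1)$ there is $\lambda=\lambda(\varepsilon)>0$ such that, for every configuration, no interval of length $\lambda$ contains more than $\varepsilon N$ of the gains.

*Proof.* For fixed $\sigma$, the vector $(\sigma_i(J\sigma)_i)_i$ consists of independent standard Gaussians plus a common $N(0,1/N)$ shift. This and Gaussian tail bounds give (a).

The probability that more than $\varepsilon N$ of these coordinates share an interval of length $2\lambda$ is at most $N2^N(2\lambda)^{\varepsilon N-1}$. Take $(2\lambda)^\varepsilon=1/8$ and sum over $\sigma$. Together with (a), this gives (c).

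For (b), a principal submatrix of size $n$ has norm above $2\sqrt{n/N}+u$ with probability at most $2e^{-Nu^2/4}$. There are at most $(eN/n)^n$ such submatrices, so we may take $u=K\rho(n/N)$. Any submatrix lies in a principal one of at most twice its size. Removing the diagonal at most doubles the norm of a principal submatrix. ∎

A vector in $[-2,2]^N$ with $\|u\|_1\le5\ell$ is a convex combination of vectors in $[-2,2]^N$ with at most $\lceil5\ell N/2\rceil$ nonzero entries. Hence
$$|\langle u,Jv\rangle|\le K\ell\rho(\ell)\quad\text{if } |u_i|,|v_i|\le2\text{ and }\|u\|_1,\|v\|_1\le5\ell.\tag{5}$$

**Lemma 2.** On the event of Lemma 1, consider any $\ell N\le N/2$ consecutive steps with at most one flip each. The oscillation of $h_i$ during these steps is at most $K\rho(\ell)+e_i$, where $\|e\|_2^2\le K\ell\rho(\ell)^2$.

*Proof.* By adding idle steps, assume their number is a power of two. Split the steps dyadically.

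Let $d$ be the change of configuration over a piece with $\ell'N$ steps. By Lemma 1(b), the $\ell'N$ largest coordinates of $J^\circ d$ have sum of squares at most $K\ell'N\rho(\ell')^2$. All other coordinates are therefore at most $K\rho(\ell')$ in absolute value.

At level $\ell'=2^{-p}\ell$ there are $2^p$ pieces. The maximum over these pieces is thus at most $K\rho(\ell')$ plus a vector of norm at most $K\sqrt\ell\,\rho(\ell')$. Every initial segment of steps uses at most one piece from each level, and $\sum_p\rho(2^{-p}\ell)\le K\rho(\ell)$. ∎

**Lemma 3.** Let $u$ have entries in $[-2,2]$ and sum zero on a finite set $B$, and let $D\subseteq B$. There is a zero-sum vector $u^D$ on $B$ that equals $u$ on $D$ and satisfies $|u^D|^2\le8\,\#D$.

Consequently, let $S$ be the space of vectors constant on the cells of a partition of $[N]$, and let $S'=S+\mathbb R^D$. The orthogonal projections onto these spaces satisfy
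$$|(\Pi_{S'}-\Pi_S)w|^2\le8\,\#D\qquad\text{for }w\in[-1,1]^N.$$

*Proof.* If $\#D\ge\#B/2$, take $u^D=u$. Otherwise make $u^D$ constant on $B\setminus D$. For the consequence, apply this in each cell to $u=w-\Pi_Sw$, and note that $u-u^D\perp S'$. ∎

We use Gaussian conditioning in the following form. Suppose a standard Gaussian vector is observed through its projections on increasing subspaces, each chosen from the earlier observations and independent randomness. Then, given the past, its projection on each new orthogonal increment is standard Gaussian on that increment.

Also, if $M$ is a sum of conditionally centered Gaussian increments whose conditional variances add up to $V$, then the exponential martingale gives
$$\mathbb P(M>u,\ V\le v)\le e^{-u^2/2v}.\tag{6}$$

The last lemma is due to Ylvisaker [Ylv68]. We recall the argument.

**Lemma 4.** Let $(X_r)$ be a countable Gaussian family with variances in $[c',1]$, where $c'>0$, and with means bounded below. Then $\mathbb P(\sup_rX_r=0)=0$.

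*Proof.* Dividing each variable by its standard deviation preserves the event. After also adding a constant, it suffices to show that the supremum has no finite atom when the variances are one and the means $m_r$ are nonnegative.

Take a finite subfamily, and keep only the larger of any two variables with correlation one. Let $p$ be the standard Gaussian density. The maximum has density
$$p(x)\sum_re^{m_rx-m_r^2/2}\;\mathbb P(X_{r'}\le x\text{ for all }r'\mid X_r=x).$$
Each summand is nondecreasing in $x$, because correlations are at most one. The density integrates to one, so it is at most $p(x)/\mathbb P(Z>x)$. This bound does not depend on the subfamily. ∎

## 4 Dynamics at a fixed mesh $\eta>0$

Fix a rational $T$, an $\varepsilon<1/4$ with $1/\varepsilon\in\mathbb N$, and a mesh $\eta=T2^{-p}$. Put $m=T/\eta$. *Window* $k$ is the time interval $(k\eta,(k+1)\eta]$, and $F_k$ is the set of spins flipped at least once in it.

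Let $\mathcal P_k$ be the partition of $[N]$ generated by the configurations at times $0,\eta,\dots,k\eta$ and by the sets $F_0,\dots,F_{k-1}$.

To handle the diagonal of $J$, give each site an independent uniform label in $\{1,\dots,1/\varepsilon\}$. We condition on the labels, and may assume that each is used at most $2\varepsilon N$ times. Let $\mathcal Q_k$ be the refinement of $\mathcal P_k$ by labels. Let $Q_k$ denote averaging over its cells, and set $Q_{-1}=0$.

Fix a continuous function $\Psi$ bounded by one. Call $\xi\in\mathbb R^N$ *$k$-typical* if
$$\sup_{\varphi\ 1\text{-Lipschitz}}\big|\langle f,\ \varphi(\xi)-\mathbb E\varphi(Z)\rangle\big|\le\sqrt\varepsilon\tag{7}$$
for the following test vectors $f$:

- every $\mathcal Q_{\max(k,0)}$-measurable $f\in[-1,1]^N$;
- when $k\ge0$, the vector $f_i=\Psi\big((1_B(i),(J1_B)_i)_{B\in\mathcal P_k}\big)$.

**Proposition 1.** Let $\eta\le\eta_0(T,\varepsilon)$. Almost surely, for all large $N$, there is a matrix $\Gamma$ with the following properties.

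(a) $\|Jy-\Gamma y-\Gamma^\top y\|_1\le K\sqrt\varepsilon$ for every $\mathcal Q_m$-measurable $y\in[-1,1]^N$.

(b) For $-1\le k\le m$ and every $w\in[-1,1]^N$ with $Q_kw=0$, there is a $k$-typical $\xi$ with
$$\big\|\Gamma w-\|Q_mw\|_2\,\xi\big\|_1\le K\sqrt\varepsilon .$$

It is essential that $K$ does not depend on $\eta$. The rest of this section proves the proposition.

### 4.1 Simulation by sparse queries

An *advice string* is a list of sets $B_0,\dots,B_{m-1}\subseteq[N]$, each of size at most $\eta^{3/2}N$. Given one, run the following procedure. First reveal all $J_{ij}$ for which $i$ and $j$ share a label. Then, for $k=0,\dots,m$:

1. *Product step.* Reveal $J1_B$ for every $B\in\mathcal Q_k$. This determines all current gains.
2. *Entry step, if $k<m$.* Let $A_k$ consist of $B_k$ and the $\lceil2\varepsilon N\rceil$ sites of largest gain. During window $k$, run the greedy rule restricted to $A_k$. Whenever $i$ flips, reveal $J_{ij}$ for all $j\in A_k$.

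The revealed entries suffice to carry out step 2. The sets $F_k$ and the partitions are those of the simulated trajectory.

**Lemma 5.** If $\eta$ is small in terms of $\varepsilon$, then on the event of Lemma 1 some advice string makes this procedure reproduce Algorithm 1.

*Proof.* Let $B_k$ be the set of sites whose true field oscillates by more than $\lambda/3$ in window $k$. For small $\eta$, Lemma 2 gives $\#B_k\le K\eta\rho(\eta)^2N/\lambda^2\le\eta^{3/2}N$.

Let $a$ be the gain of rank $\lceil2\varepsilon N\rceil$ at the start of the window. By Lemma 1(c), at least $\varepsilon N$ sites have gain above $a+\lambda$. One of these lies outside $B_k$ and is not flipped in the window. Its gain stays above $a+2\lambda/3$.

A site outside $A_k$ has gain at most $a+\lambda/3$ until its first flip in the window. So Algorithm 1 never selects it. ∎

There are at most $\exp(K\sqrt\eta\log(1/\eta)N)$ advice strings, which is at most $e^{\varepsilon N/8}$ for small $\eta$. By the Borel–Cantelli lemma, it suffices to prove (a) and (b) for the procedure with one fixed string, with failure probability at most $e^{-\varepsilon N/4}$.

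Let $E_k$ be the symmetric set of entries revealed before product step $k$. Since $\#A_k\le3\varepsilon N$ and $\sum_k\#F_k\le TN$, we have $\#E_m\le K\varepsilon N^2$. For each row $j$ define
$$S_{j,k}=\operatorname{span}\{1_B:B\in\mathcal Q_k\}+\operatorname{span}\{e_l:(j,l)\in E_k\},$$
where the $e_l$ are the coordinate vectors. Define $S^-_{j,k}$ in the same way with $\mathcal Q_{k-1}$ in place of $\mathcal Q_k$, omitting the first summand when $k=0$.

Let $V_k$ be the span of the matrices $\operatorname{sym}(e_jv^\top)$ with $v\in S_{j,k}$. Define $V_k^-$ likewise from $S_{j,k}^-$, and put $V_{-1}=0$. The procedure reveals the projections of $J$ onto
$$V_0^-\subseteq V_0\subseteq V_1^-\subseteq\dots\subseteq V_m.$$
Write $W_k=V_k^-\ominus V_{k-1}$ and $L_k=V_k\ominus V_k^-$. For $\mathcal Q_m$-measurable $y$,
$$Jy=\sum_k(\Pi_{W_k}J)y+\sum_k(\Pi_{L_k}J)y.\tag{8}$$
Recall that $\sqrt{N/2}\,J$ is a standard Gaussian vector in the space of symmetric matrices.

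### 4.2 The entry steps

Fix $x,y\in\{\pm1\}^N$ and put $M=\operatorname{sym}(xy^\top)$. We claim that
$$\sum_k|\Pi_{W_k}M|^2\le K\varepsilon N^2.\tag{9}$$
The term $k=0$ is at most $\#E_0$.

For the term $k+1$, consider cells $B,B'$ of $\mathcal Q_k$. The label classes and the sets $F_0,\dots,F_{k-1}$ are unions of cells. So the entries of $B\times B'$ outside $E_k$ form a rectangle $I\times I'$.

The space $V_k^\perp$ consists of the symmetric matrices that vanish on $E_k$ and have zero row and column sums in each such rectangle. The projection of $M$ onto $V_k^\perp$ is therefore the symmetrization of the matrix equal to $uv^\top$ on each rectangle. Here $u$ and $v$ are $x|_I$ and $y|_{I'}$ with their means subtracted.

Write $F=F_k$ and $A=A_k$, so that $F\subseteq A$. Using Lemma 3, form on each rectangle the matrix
$$u^F(v^A)^\top+u^A(v^F)^\top-u^F(v^F)^\top,$$
where $F$ and $A$ are intersected with $I$ or $I'$ as appropriate. It has zero row and column sums, and it equals $uv^\top$ on $(F\times A)\cup(A\times F)$.

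Let $M'$ be the symmetrization of the resulting matrix. Then $\Pi_{V_k^\perp}M-M'$ lies in $V_k^\perp$ and vanishes on the new entries, so it is orthogonal to $W_{k+1}$. Hence
$$|\Pi_{W_{k+1}}M|^2\le|M'|^2\le K\,\#F_k\,\#A_k,$$
and (9) follows.

Reveal the entries one at a time. Then $x^\top\sum_k(\Pi_{W_k}J)y$ is a sum of conditionally Gaussian increments, of total variance at most $K\varepsilon N$ by (9). Apply (6) and a union bound over $x$ and $y$. Except with probability $e^{-N}$, the first sum in (8) has $\|\cdot\|_1$-norm at most $K\sqrt\varepsilon$ for all $y\in\{\pm1\}^N$. By convexity, the same holds for all $y\in[-1,1]^N$.

### 4.3 The product steps

Let $\mathcal N_k$ be the space of all matrices whose row $j$ lies in $D_{j,k}=S_{j,k}\ominus S_{j,k}^-$ for every $j$. Let $\mathcal N_k^0$ be the subspace on which every column sums to zero over every cell of $\mathcal Q_k$.

Call the cells of the partition generated by $\mathcal Q_k,A_0,\dots,A_{k-1}$ *types*. They can be indexed by a fixed alphabet whose size $d$ does not depend on $N$. The space $D_{j,k}$ depends only on the type of $j$. Its vectors are constant on types and vanish on the revealed entries of row $j$. Hence $\mathcal N_k^0$ has codimension at most $d^2$ in $\mathcal N_k$.

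If $\Lambda\in\mathcal N_k^0$, then column $l$ of $\Lambda$ is orthogonal to $S_{l,k}$. It follows that $\operatorname{sym}\Lambda\in L_k$, and that $\mathcal N_k^0$ is orthogonal to its own transpose. Since $V_k=V_k^-+\operatorname{sym}\mathcal N_k$, we obtain
$$L_k=\operatorname{sym}\mathcal N_k^0\oplus L_k',\qquad\dim L_k'\le d^2.$$

The projection of $J$ onto $\operatorname{sym}\mathcal N_k^0$ is $\Xi_k+\Xi_k^\top$, where $\Xi_k=\Pi_{\mathcal N_k^0}J$. Given the past, $\sqrt N\,\Xi_k$ is standard Gaussian on $\mathcal N_k^0$. Add an independent Gaussian of the same scale on $\mathcal N_k\ominus\mathcal N_k^0$, and call the sum $\Gamma_k$.

Given the past, the rows of $\Gamma_k$ are independent, and row $j$ is Gaussian with covariance $\Pi_{D_{j,k}}/N$. Put $\Gamma=\sum_k\Gamma_k$.

The spaces $L_k'$ are mutually orthogonal, and so are the spaces $\mathcal N_k$. Thus $|\sum_k\Pi_{L_k'}J|^2$ and $|\sum_k(\Gamma_k-\Xi_k)|^2$ are each stochastically dominated by $(2/N)\chi^2_{(m+1)d^2}$. Each is at most $2\varepsilon$, except with probability $e^{-\varepsilon N/3}$. Together with (8) and Section 4.2, this proves (a).

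### 4.4 The law of $\Gamma w$

Fix $k$ and $w$ as in (b). The variances contributed to row $j$ up to and after product step $k$ are
$$a_j=\frac1N\sum_{k'\le k}|\Pi_{D_{j,k'}}w|^2,\qquad b_j=\frac1N\sum_{k'>k}|\Pi_{D_{j,k'}}w|^2.$$
Let $n_j$ be the number of entries of $E_m$ in row $j$. Lemma 3 gives three bounds:

- $|\Pi_{S_{j,k}}w|^2\le8n_j$, since $Q_kw=0$;
- $0\le|\Pi_{S_{j,m}}w|^2-|Q_mw|^2\le8n_j$;
- the entry steps together increase the squared projection of $w$ by at most $8n_j$.

For the last bound, note that $S_{j,k'}$ is the space of vectors measurable for a partition in which the revealed coordinates are singletons. With $v=\|Q_mw\|_2$, we conclude that
$$\sum_j\big(a_j+|b_j-v^2|\big)\le K\varepsilon N.\tag{10}$$

For each step and type, choose an orthonormal basis of $D_{j,k'}$ from the information available before that step, padded with zeros to length $d$. Then
$$(\Gamma w)_j=\sum_{k',\alpha}c_{k',\mathrm{type}_{k'}(j),\alpha}\;\zeta_{k',j,\alpha}.$$
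The $\zeta$'s are standard Gaussians, independent of each other and of the past before their step. The vector $w$ enters only through an array $c$ of boundedly many numbers in $[-1,1]$.

Round $c$ to a grid of mesh $N^{-2}$, and round $v$ up to a positive point of that grid. On the event $\max|\zeta|\le N$, the resulting errors tend to zero. There are only polynomially many rounded pairs $(c,v)$, so we may treat the pair as deterministic.

For a fixed pair, construct $v\xi_j$ as follows. Add the terms with $k'>k$ in order, until their variances would exceed $v^2$. Shrink the last term so that the total variance is exactly $v^2$. If the terms run out first, add an independent Gaussian to make up the deficit.

All coefficients are predictable and every row has total variance $v^2$. Computing the conditional characteristic function one step at a time shows that $\xi\sim N(0,I_N)$, given the information after product step $k$.

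Each test vector $f$ in (7) is known at that point, and by convexity boundedly many of them suffice. The left side of (7) is an $N^{-1/2}$-Lipschitz function of $\xi$. It is at most
$$\int\big|\langle f,1_{\{\xi\le u\}}-\mathbb P(Z\le u)\rangle\big|\,du,$$
whose mean is $O(N^{-1/2})$. By Gaussian concentration, (7) fails with probability at most $e^{-\varepsilon N/3}$.

Finally, fix $x\in\{\pm1\}^N$. The quantity $x^\top(\Gamma w-v\xi)$, with rounded coefficients, is a sum of conditionally Gaussian increments. Its total variance is at most the left side of (10), up to rounding. Apply (6) and a union bound over $x$, $k$ and $(c,v)$. This proves (b) and completes the proof of Proposition 1. ∎

## 5 Convergence as $\eta\to0$

Fix a realization on which Lemma 1 holds. We also require Proposition 1 for all admissible $T,\varepsilon,\eta$ and for a countable convergence-determining family of functions $\Psi$.

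By Hoeffding's inequality, we may further assume that the labels are asymptotically irrelevant. Precisely, for $u=1_B$ or $u=J1_B$ with $B\in\mathcal P_m$, the averages of $u$ over $\mathcal Q_k$ and over $\mathcal P_k$ differ by $o(1)$ in $\|\cdot\|_1$. The rest of the argument is deterministic.

### 5.1 Limit points and the threshold

Lemma 2 gives tightness of the fields. The average number of flips per site in $[0,T]$ is at most $T$, which gives tightness of the spins. Fix a convergent subsequence with limit $(\sigma,h)$. Let $n(I)$ be the number of flips of $\sigma$ in an interval $I$.

Lower semicontinuity of total variation gives $\mathbb En(I)\le|I|$. So there are no flips at fixed times, and $t_1\ge1$. At finite $N$ we have $\|\sigma(t)-\sigma(s)\|_1\le2|t-s|+2/N$, so the marginals at fixed times also converge. The fields are bounded in $L^2$, and hence the normalized energy converges to
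$$e(t)=\tfrac12\mathbb E[\sigma(t)h(t)].$$

The gain $g(t)=-\sigma(t)h(t)$ is continuous in probability, so $\theta$ is lower semicontinuous. Since $h(0)$ is standard Gaussian, $\|h(t)-h(0)\|_2\le K\sqrt t$ and $\mathbb P(\sigma(t)\ne1)\le t$, we get $t_*\ge c$.

If $a<\theta(t)$ and $k_N/N\to t$, then a positive fraction of sites has gain above $a$ at step $k_N$. Thus
$$\liminf_N\theta_N(k_N)\ge\theta(t).\tag{11}$$

**Proposition 2.** On $[0,t_*)$ we have $\mathbb En(I)=|I|$ and $e(t)=2\int_0^t\theta$. Almost surely, $g(t)\le\theta(t)$ for all $t<t_*$, and $g(\tau-)=\theta(\tau)$ at each flip $\tau<t_*$.

*Proof.* Fix $T<T'<t_*$ and a small $\ell<T'-T$. By (11) and compactness, $\theta_N\ge\theta_0>0$ up to time $T'$ for large $N$.

Put $n=\lfloor\ell N\rfloor$. Let $D_k$ be the set on which $\sigma^k$ and $\sigma^{k+n}$ differ, and let $\bar\theta_k$ be the average of $\theta_N(k),\dots,\theta_N(k+n-1)$. Expanding $H$ and using Lemma 1(b),
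$$2n\bar\theta_k=H(\sigma^{k+n})-H(\sigma^k)=2\sum_{i\in D_k}g_i^k+O(n\rho(\ell)).\tag{12}$$

*Flux.* By (12),
$$\frac{\#D_k}{n}\ge\Big(1-\frac{K\rho(\ell)}{\theta_0}\Big)\frac{\bar\theta_k}{\theta_N(k)}.$$
Put $\psi(k)=\log(\theta_N(k)/\theta_0)\ge0$. Concavity of the logarithm gives
$$\frac{\bar\theta_k}{\theta_N(k)}\ge1+\frac1n\sum_{l<n}\psi(k+l)-\psi(k).$$
When we sum over $k<TN$, the terms in $\psi$ contribute at least
$$-\sum_{k<n}\psi(k)\ge-n\log\frac{\bar\theta_0}{\theta_0}\ge-n\log\frac K{\ell\theta_0}.$$
The last step uses $|H|\le KN$. Letting $N\to\infty$,
$$\mathbb En([0,T+\ell])\ge\frac1\ell\int_0^T\mathbb P(\sigma(t+\ell)\ne\sigma(t))\,dt\ge\Big(1-\frac{K\rho(\ell)}{\theta_0}\Big)\Big(T-\ell\log\frac K{\ell\theta_0}\Big).$$
Now let $\ell\to0$. Combined with $\mathbb En(I)\le|I|$, this gives equality on every subinterval.

*Energy.* Fatou's lemma and (11) give $e(T)\ge2\int_0^T\theta$. The limit of (12) gives $e(t+\ell)-e(t)\le2\ell\theta(t)+K\ell\rho(\ell)$. Divide by $\ell$, integrate in $t$, and let $\ell\to0$ to obtain the reverse inequality.

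*Threshold.* Choose a countable set of times over which the graph of $\theta$ is dense in the whole graph, allowing the value $\infty$. Almost surely $g\le\theta$ on this set, and hence at every continuity point of $g$.

For all but countably many $t$, the point $(t,\theta(t))$ is a limit of points of the graph lying strictly to its left. Indeed, an exceptional $t$ is the first time after some rational at which $\theta$ enters some member of a countable base of open sets. Flips avoid any fixed countable set, so $g(\tau-)\le\theta(\tau)$.

For the reverse inequality, use Skorokhod's representation to make the history of a uniformly chosen site converge almost surely. A flip of the limit at $\tau$ is a limit of flips in the same direction at steps $k_N$. Their gains are $\theta_N(k_N)$, so (11) gives $g(\tau-)\ge\theta(\tau)$. Finally, $g(\tau)=-\theta(\tau)<0$. ∎

In the same representation, the number of flips in $I\subset[0,t_*)$ has lower limit at least $n(I)$, and its mean tends to $|I|=\mathbb En(I)$. It therefore converges to $n(I)$ in $L^1$. So, before $t_*$, the indicators of the cells of $\mathcal P_k$ converge to the corresponding functions of the limiting path.

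### 5.2 The limiting Gaussian field

Fix a rational $T<t_*$, and call the times $jT2^{-p}$ *dyadic*. Let $\mathcal H_t$ be the $\sigma$-field generated by $\sigma|_{[0,t]}$, and let $P_t=\mathbb E[\,\cdot\mid\mathcal H_t]$. For dyadic $t$, the limiting cells at time $t$ generate $\mathcal H_t$ as $\eta\to0$.

Pass to a further subsequence along which the vectors $J1_B$, for all cells at all meshes, converge jointly in empirical law with $(\sigma,h)$. Their limits define a bounded operator $\mathcal J:L^2(\mathcal H_T)\to L^2$. It satisfies
$$h(t)=\mathcal J\sigma(t),\qquad\langle x,\mathcal Jy\rangle=\langle y,\mathcal Jx\rangle,$$
and it inherits (5). Let $\mathcal F_s$ be generated by $\mathcal H_s$ and the variables $\mathcal Jx$ with $x\in L^2(\mathcal H_s)$.

**Proposition 3.** There is a linear isometry $\gamma$ from $L^2(\mathcal H_T)$ onto a centered Gaussian space, with the following properties for dyadic $s$.

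(a) If $P_sy=0$, then $\gamma y$ is independent of $\mathcal F_s$.

(b) The operator $\mathcal Y=\mathcal J-\gamma$ maps $L^2(\mathcal H_s)$ into itself, and $\langle x,\mathcal Yy\rangle=\langle y,\gamma x\rangle$.

*Proof.* **Construction.** For a dyadic mesh $\ell$, put $\Delta_a=P_{(a+1)\ell}-P_{a\ell}$ for $a\ge0$. If $|x|\le1$, then
$$|\Delta_ax|\le2,\qquad\|\Delta_ax\|_1\le4\ell.\tag{13}$$
To see this, let $q$ be the conditional probability, given $\mathcal H_{a\ell}$, of a flip in $(a\ell,(a+1)\ell]$. There is only one continuation without a flip, and on it $|\Delta_ax|\le2q$. Also $\mathbb Eq\le\ell$. The same argument applies to the finite-$N$ projections $Q_k$, with $5\ell$ in place of $4\ell$.

Define
$$\mathcal Y^\ell=\sum_{a\ge0}P_{a\ell}\mathcal J\Delta_a,\qquad\gamma^\ell=\mathcal J-\mathcal Y^\ell.$$
Then $\mathcal Y^{\ell/2}-\mathcal Y^\ell=\sum_a\Delta_a'\mathcal J\Delta_a''$, where the primes refer to the two halves of interval $a$. Testing against bounded functions and using (5) and (13),
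$$\|(\mathcal Y^{\ell/2}-\mathcal Y^\ell)y\|_1\le K\rho(\ell)\qquad\text{for }|y|\le1.$$
So $\mathcal Y^\ell y$ and $\gamma^\ell y$ converge in $L^1$ for bounded $y$. Call the limits $\mathcal Yy$ and $\gamma y$.

The measurability claim in (b) is clear from the definition. By the symmetry of $\mathcal J$ and $\mathbb Eh(0)=0$,
$$\langle y,\gamma^\ell x\rangle-\langle x,\mathcal Y^\ell y\rangle=\sum_{a\ge0}\langle\Delta_ay,\mathcal J\Delta_ax\rangle=O(\rho(\ell)).$$
This proves (b) for bounded functions.

**Comparison with $\Gamma$.** Take $\eta\le\ell$. At finite $N$, write $Q^{(a)}$ for the projection $Q_k$ with $k\eta=a\ell$, and put $Q^{(-1)}=0$. For $\mathcal Q_m$-measurable $w\in[-1,1]^N$, set
$$w_a=(Q^{(a+1)}-Q^{(a)})w,\qquad\gamma_N^\ell w=\sum_{a\ge-1}(1-Q^{(a)})Jw_a.$$
We claim that
$$\|\gamma_N^\ell w-\Gamma w\|_1\le K\rho(\ell)+K\sqrt\varepsilon/\ell.\tag{14}$$

Fix $a$ and $x\in[-1,1]^N$. Write $x=x^-+x^0+x^+$, where $x^-=Q^{(a)}x$ and $x^+=(1-Q^{(a+1)})x$. Proposition 1(a) gives
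$$\langle x,(1-Q^{(a)})Jw_a-\Gamma w_a\rangle=\langle w_a,\Gamma x^0\rangle+\langle w_a,\Gamma x^+\rangle-\langle x^-,\Gamma w_a\rangle+O(\sqrt\varepsilon).$$

The second and third terms each pair a vector measurable at some time with $\Gamma$ applied to a vector orthogonal to the cells at that time. They are $O(\sqrt\varepsilon)$ by Proposition 1(b) and (7) with $\varphi(u)=u$. For $a=-1$ the first term is also $O(\sqrt\varepsilon)$, by the case $k=-1$.

For $a\ge0$, apply (7) with $f=1$ and $\varphi(u)=(|u|-\sqrt{2\log(e/\ell)})_+$. By (13), every typical $\xi$ satisfies
$$|\langle w_a,\xi\rangle|\le K\sqrt\ell\,\rho(\ell)+K\sqrt\varepsilon.$$
Since $\|x^0\|_2\le K\sqrt\ell$, Proposition 1(b) bounds the first term by $K\ell\rho(\ell)+K\sqrt\varepsilon$. Summing over $a$ proves (14).

**Passage to the limit.** Let $|y|\le1/2$ and $P_sy=0$. Let $y^\eta$ be the conditional expectation of $y$ on the limiting cells of mesh $\eta$ at time $T$. Assign the same values to the finite-$N$ cells, and put $w=(1-Q_{s/\eta})y^\eta$.

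Let $f$ be a test function from our countable family, applied to finitely many cells at time $s$ and their images under $J$. By (14) and Proposition 1(b), for bounded 1-Lipschitz $\varphi$,
$$\big|\langle f,\varphi(\gamma_N^\ell w)-\mathbb E\varphi(\|w\|_2Z)\rangle\big|\le K\rho(\ell)+K\sqrt\varepsilon/\ell.$$

Let $N\to\infty$, which removes the labels. Next let $\eta\to0$. By martingale convergence, $\gamma_N^\ell w$ is replaced by $\gamma^\ell y$. Then let $\varepsilon\to0$, and finally $\ell\to0$. We obtain
$$\mathbb E[f\,\varphi(\gamma y)]=\mathbb Ef\;\mathbb E\varphi(\|y\|_2Z).$$
So $\gamma y$ is $N(0,\|y\|_2^2)$ and is independent of $\mathcal F_s$.

The same argument with $k=-1$, $w=y^\eta$ and $f=1$ shows that $\gamma y\sim N(0,\|y\|_2^2)$ for every bounded $y$. Linearity gives joint Gaussianity, and everything extends to $L^2(\mathcal H_T)$ by continuity. ∎

## 6 Proof of Theorem 1

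Put $G(t)=\gamma\sigma(t)$. This process has covariance $C$. It has a continuous version, because $\mathbb E(G(t)-G(s))^2\le4|t-s|$. Then $Y=h-G$ is continuous and $Y(t)=\mathcal Y\sigma(t)$.

Propositions 2 and 3 now give Theorem 1(b). They also give the first part of Corollary 1, since $\mathbb E[\sigma(t)Y(t)]=R(t,t)$.

For part (a), assume also that $T<t_1$. The event $U$ of no flip in $[0,T]$ then has positive probability. The event of no flip in $[0,t]$ is an atom of $\mathcal H_t$. Hence there is a deterministic continuous function $\chi$ such that $Y=\chi$ up to and including the first flip.

**Lemma 6.** If $s<u\le T$, $s$ is dyadic and $\theta(u)<\infty$, then $\sigma(u)$ is not $\mathcal H_s$-measurable.

*Proof.* Suppose it is. Then $Y(u)$ is also $\mathcal H_s$-measurable, by Proposition 3(b). The event of no flip in $[0,s]$ is an atom containing $U$. On this atom, therefore, $\sigma(u)=1$ and $Y(u)=\chi(u)$.

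The energy $e(r)=\frac12\langle\sigma(r),\mathcal J\sigma(r)\rangle$ is strictly increasing. So $C(r,u)<1$ for $r\le s$. Choose $\kappa$ with $\max_{r\le s}C(r,u)<\kappa<1$, and put
$$z=\frac{\kappa1_U}{\mathbb P(U)}-\sigma(u).$$
Then $\mathbb E[G(r)\,\gamma z]=\kappa-C(r,u)$. This is bounded below by a positive constant on $[0,s]$, and it is negative at $r=u$.

Decompose $G$ into its regression on $\gamma z$ and an independent continuous remainder. Taking $\gamma z$ large, we see that with positive probability
$$G+\chi>0\ \text{ on }[0,s],\qquad G(u)+\chi(u)<-\theta(u).$$
The first condition excludes a flip in $[0,s]$, because the first flip requires $h=-\theta<0$. The second then gives $g(u)>\theta(u)$, a contradiction. ∎

**Lemma 7.** Almost surely, $g(t)<\theta(t)$ at every $t\in(0,T)$ that is not a flip time.

*Proof.* Suppose equality holds at such a $t$. Then $\theta(t)<\infty$, and there are dyadic times $s<t<u$ with no flip in $[s,u]$. Call this no-flip event $D$. By Lemma 6, for some $n\in\mathbb N$ the time $t$ lies in
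$$I_n=\{r\in[s,u]:\ \theta(r)\le n,\ \|(1-P_s)\sigma(r)\|_2\ge1/n\}.$$
Let $I_n^0\subseteq I_n$ be a countable set over which the graph of $\theta|_{I_n}$ is dense. Since $g\le\theta$ and $g$ is continuous on $[s,u]$, we have $\sup_{I_n^0}(g-\theta)=0$. It suffices to show that, for fixed $s,u,n$, this has probability zero on $D$.

On $D$, the variable $Y(r)$ agrees with an $\mathcal H_s$-measurable variable. So on $D$ we can write
$$g(r)-\theta(r)=a(r)+X(r),\qquad X(r)=-\sigma(s)\,\gamma(1-P_s)\sigma(r),$$
where $a(r)$ is $\mathcal F_s$-measurable.

Given $\mathcal F_s$, the process $X$ is centered Gaussian, with variances in $[n^{-2},1]$ on $I_n^0$. It has a continuous version for the same reason as $G$. Therefore $\inf_{I_n^0}a>-\infty$ on $D$. Lemma 4, applied conditionally on $\mathcal F_s$, completes the proof. ∎

This proves (3).

Next fix $t<T$, and take two copies of $(\sigma,h)$ that are conditionally independent given $G|_{[0,t]}$. Suppose their spins first differ at a time $\tau\le t$. Since $Y$ is a continuous process and a function of the spin's past, their fields agree on $[0,\tau]$.

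One copy flips at $\tau$, so the common gain just before $\tau$ is $\theta(\tau)$. The other copy then touches the threshold without flipping, contrary to Lemma 7. The copies therefore coincide, and $\sigma|_{[0,t]}$ is a function of $G|_{[0,t]}$.

Finally, let $x\in L^2(\mathcal H_T)$ be orthogonal to $\sigma(s)$ for all $s\le t$. Then $\gamma x$ is independent of $G|_{[0,t]}$, and hence of $\sigma(t)$. Proposition 3(b) gives
$$\langle x,Y(t)\rangle=\langle\sigma(t),\gamma x\rangle=0.$$
So $Y(t)$ lies in the closed span in (2). Since $T<\min(t_*,t_1)$ was an arbitrary rational, Theorem 1 follows. ∎

## 7 The locked pass: proof of Theorem 2

We first check that the preceding arguments apply to Algorithm 2 for rational $T<1$.

Lemmas 1–4 do not depend on the selection rule. In Section 4.1, rank and select only unflipped spins, and take $3\varepsilon<1-T$. Lemma 5 and Proposition 1 then hold with the same proofs.

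Exactly one new spin flips at each step. So in any limit point the flip time $\tau$ satisfies $\mathbb P(\tau\le t)=t$, the cell indicators converge, and $C(s,t)=1-2|t-s|$. Proposition 3 therefore holds.

Define $\theta(t)$ as the essential supremum of $-h(t)$ on $\{\tau>t\}$, and $\theta_N(k)$ as the largest gain of an unflipped spin. Lower semicontinuity, (11) and the threshold part of Proposition 2 carry over. They give $-h\le\theta$ before $\tau$, and $-h(\tau)=\theta(\tau)$.

The conclusion of Lemma 6 is immediate here, since $\sigma(u)$ takes both values on the atom $\{\tau>s\}$. The proof of Lemma 7, with $D=\{\tau>u\}$, gives $-h<\theta$ before $\tau$. Hence
$$\tau=\inf\{t:-G(t)\ge b(t)\},\qquad b=\theta+\chi.$$
The spin is thus a causal function of $G$, and (2) follows as in Section 6.

For uniqueness we use the argument of Loynes [Loy70]; see also [EJ16]. Let $b,b'$ be two lower semicontinuous barriers. Let $\tau,\tau'$ be their hitting times by the same process $-G$, and suppose both have density one on $[0,T]$. Put $A=\{t:b(t)\le b'(t)\}$.

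By lower semicontinuity, both hitting times are attained. If $\tau\wedge\tau'\in A$, then $\tau\wedge\tau'=\tau$. If $\tau\wedge\tau'\in[0,T]\setminus A$, then $\tau\wedge\tau'=\tau'$. Therefore, for $t\le T$,
$$\mathbb P(\tau\wedge\tau'\le t)\le\mathbb P(\tau\in A\cap[0,t])+\mathbb P(\tau'\in[0,t]\setminus A)=t.$$
Both $\{\tau\le t\}$ and $\{\tau'\le t\}$ have probability $t$, so these events coincide almost surely.

The joint law of $(G,\sigma)$ on $[0,T]$ is thus the same for all limit points. It determines $R$, and then $Y$ through (2). So $\mu_N$ converges, and the limiting energy is $R(t,t)=-2\,\mathbb E[G(t);\tau\le t]$. This proves Theorem 2 and the rest of Corollary 1. ∎

Without locking, repeated flips make $C$ depend on the unknown law, so two solutions need not share the same Gaussian process. Uniqueness for (1)–(4), and the behavior after $t_*$, remain open.
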